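# A short proof of the Schechtman–Zinn estimate for the intersection of two $L_p^n$ balls

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

How much of the $L_p^n$ ball lies outside $t$ times the $L_q^n$ ball? Here $1\le p<q<\infty$, and the $L_r^n$ ball is the unit ball of the norm $\|u\|_{L_r^n}=(n^{-1}\sum_{i=1}^n|u_i|^r)^{1/r}$. Answering a question of V. Milman, Schechtman and Zinn [SZ1] showed that, for $t$ between a constant and $\frac12n^{1/p-1/q}$, the proportion lies between two quantities of the form $\exp(-ct^pn^{p/q})$. They derived this from their main theorem, the same estimate on the sphere. We give a short, self-contained proof of that theorem, including the dependence of the constants on $p$, $q$ and $n$.

The difficulty is in the upper bound. The proof in [SZ1] orders the coordinates, estimates each order statistic, and combines the estimates with carefully chosen weights. The simplest later proof known to me is Naor's [N], which is sketched in [PTT, Theorem 5.1]. As I recall it, it reduces the problem to an exponential moment of the $\ell_{q/p}$ norm of a vector with independent coordinates, and obtains that moment from sharp estimates for the moments of sums of independent random variables.

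We keep the reduction. The exponential moment, however, turns out to bound itself: deleting one coordinate and applying Jensen's inequality is enough (Lemma 2). No order statistics, moment expansions, truncations or concentration theorems are needed. For the lower bound we place an affine copy of the positive part of the ball inside the set to be measured.

Section 2 contains two lemmas. Section 3 contains the theorem, some remarks, and the corollary for the ball.

## 2. Preliminaries

We write $\|z\|_r=(\sum|z_i|^r)^{1/r}$ for the unnormalized norm and $|\cdot|$ for volume, and we put $B=\{z\in\mathbf R_+^n:\|z\|_p\le1\}$. Let $X=(x_1,\dots,x_n)$ have independent coordinates with density $c_pe^{-v^p}$, $v>0$, where $c_p$ is the normalizing constant.

**Lemma 1.** *For every Borel cone $K\subset\mathbf R_+^n$ and every $\lambda<1$,*
$$\mathbf E\,e^{\lambda\|X\|_p^p}\,\mathbf 1_K(X)=(1-\lambda)^{-n/p}\,\frac{|K\cap B|}{|B|}.$$
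*In particular, $\mathbf Ee^{\lambda x_1^p}=(1-\lambda)^{-1/p}$.*

**Proof.** By Fubini's theorem and scaling, the left side equals
$$c_p^n\int_0^\infty e^{-v}\,\bigl|\{z\in K:(1-\lambda)\|z\|_p^p\le v\}\bigr|\,dv=(1-\lambda)^{-n/p}\,|K\cap B|\cdot c_p^n\int_0^\infty v^{n/p}e^{-v}dv .$$
The case $\lambda=0$, $K=\mathbf R_+^n$ shows that the last factor is $1/|B|$. The second assertion is the case $n=1$. ∎

The next lemma is the main step.

**Lemma 2.** *Let $r\ge1$, and let $Y=(y_1,\dots,y_n)$ have independent, identically distributed, nonnegative coordinates with $M=(n\,\mathbf E\,y_1^re^{y_1})^{1/r}<\infty$. Then*
$$\mathbf E\,e^{\|Y\|_r}\le e^M.$$

**Proof.** Put $N=\|Y\|_r$ and $Z=\mathbf Ee^N$. Note that $Z\le(\mathbf Ee^{y_1})^n<\infty$. The variable $N'=\|(0,y_2,\dots,y_n)\|_r$ is independent of $y_1$, and $N'\le N\le y_1+N'$. Hence
$$\mathbf E\,N^re^N=n\,\mathbf E\,y_1^re^N\le n\,\mathbf E\,y_1^re^{y_1}\cdot\mathbf Ee^{N'}\le M^rZ .$$
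Let $\widetilde{\mathbf E}$ denote expectation under the probability measure with density $e^N/Z$. We have just shown that $\widetilde{\mathbf E}N^r\le M^r$, so $\widetilde{\mathbf E}N\le M$. By Jensen's inequality,
$$1/Z=\widetilde{\mathbf E}\,e^{-N}\ge e^{-M}.\qquad∎$$

Lemma 1 is a form of the representation found in [SZ1] and, independently, in [RR]. Its proof is the classical computation of the volume of $B$. In Lemma 2, separating one summand from the rest is the device used in the usual proof of Rosenthal's inequality [R] for nonnegative variables. Comparing $\mathbf E\,We^{W}$ with $\mathbf Ee^{W}$ is the starting point of the size-bias approach to concentration [GG]. I have not seen these ideas applied to $N^re^N$ as above.

## 3. The main result

Let $\mu$ be the cone measure on the positive quadrant of the unit sphere of $L_p^n$. That is, $\mu(E)=|K\cap B|/|B|$, where $K$ is the cone spanned by $E$. This is the measure called normalized Lebesgue measure in [SZ1] (see the introduction of [SZ2]). Remark 3 treats the ordinary surface measure.

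**Theorem 3.** *Let $1\le p<q<\infty$ and $n\ge1$, and put $T=\bigl(36\min\{q,\,p\log(en)\}\bigr)^{1/p}$. Then*
$$\mu(\|u\|_{L_q^n}>t)\le\exp\Bigl(-\frac1{4p}\,t^pn^{p/q}\Bigr)\tag{1}$$
*for all $t>T$, and*
$$\mu(\|u\|_{L_q^n}>t)\ge\exp\Bigl(-\frac5p\,t^pn^{p/q}\Bigr)\tag{2}$$
*for all $2\le t\le\frac12n^{1/p-1/q}$. Moreover, $T\le(36q)^{1/p}$ for every $n$, and $T\le90\min\{q,\log n\}^{1/p}$ for $n\ge2$.*

**Proof.** The bounds on $T$ follow from $90p\le90^p$ and from $\log(en)\le\frac52\log n$ for $n\ge2$. Put
$$h=t\,n^{1/q-1/p},\qquad L=\frac{nh^p}{p}=\frac{t^pn^{p/q}}{p},\qquad K=\{z\in\mathbf R_+^n:\|z\|_q>h\|z\|_p\}.$$
The quantity to be estimated is $m=|K\cap B|/|B|$.

*The upper bound.* We may assume that $h<1$, since otherwise $K$ is empty. Let $r=\min\{q/p,\log(en)\}$, so that
$$1\le r\le q/p,\qquad n^{1/r}\le e\,n^{p/q},\qquad T^p=36pr.$$
Put $y_i=x_i^p/2$. When $X\in K$,
$$\tfrac12h^p\|X\|_p^p\le\tfrac12\|X\|_q^p=\|Y\|_{q/p}\le\|Y\|_r .$$
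Lemma 1 with $\lambda=h^p/2$, followed by Lemma 2, therefore gives
$$e^{L/2}\,m\le(1-h^p/2)^{-n/p}\,m\le\mathbf E\,e^{\|Y\|_r}\le e^M.$$
To estimate $M$, use $y^r\le(2r/e)^re^{y/2}$ and $\mathbf Ee^{3y_1/2}=4^{1/p}\le4$. For $t>T$ these give
$$M\le\frac{2r}{e}(4n)^{1/r}\le8r\,n^{p/q}\le L/4 .$$
Thus $m\le e^{-L/4}$, which is (1).

*The lower bound.* As in [SZ1], one large coordinate will suffice. Now $h\le\frac12$. Put $\delta=1/(3p)$ and $b=h/(1-\delta)$. Since $(1-\delta)^p\ge1-p\delta=\frac23$, we have $b^p\le\frac32h^p\le\frac34$. Consider the affine map
$$Az=(h+\delta z_1,\ \theta z_2,\dots,\theta z_n),\qquad\theta=(1-b^p)^{1/p}.$$
For $z\in B$, the first coordinate of $Az$ is $(1-\delta)b+\delta z_1\le\max\{b,z_1\}$. Hence
$$\|Az\|_p^p\le\max\{b^p,z_1^p\}+(1-b^p)(1-z_1^p)\le1 .$$
That coordinate also exceeds $h$ whenever $z_1>0$. So, apart from a null set,
$$A(B)\subset\{z\in B:\|z\|_q>h\}\subset K\cap B.\tag{3}$$
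Since $1-v\ge e^{-2v}$ on $[0,\frac34]$, it follows that
$$m\ge\frac{|A(B)|}{|B|}=\delta(1-b^p)^{(n-1)/p}\ge\frac1{3p}\,e^{-3L}.$$
Finally, $p^2\le\frac32\cdot2^p$ and $t\ge2$ give $\log(3p)\le3p/e\le2\cdot2^p/p\le2L$. This proves (2). ∎

**Remarks.**

1. In the notation of [SZ1, Theorem 3], we have obtained $\gamma=\frac14$, $\Gamma=5$ and $\tau=90$. The condition $q>2p$ imposed there for these uniform constants is not needed. The bound $T\le q^{1/p}$ printed there must be read as $T\le\tau q^{1/p}$. Indeed, for $p=2$ and $q\gg\log n$ the norm is typically close to $\sqrt{2\log n}$, which rules out $\tau\le1$.

2. The proof applies unchanged to $q=\infty$, with $p/q=0$.

3. Let $n\ge2$ and let $\sigma$ be the normalized $(n-1)$-dimensional Hausdorff measure on the same part of the sphere. Then (1) and (2) hold for $\sigma$, with $\frac1{10}$ and $12$ in place of $\frac14$ and $5$, and with threshold $90\min\{q,\log n\}^{1/p}$.

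   To see this, note that the normal at $u$ is parallel to $(u_i^{p-1})_i$. Hence $d\sigma=w\,d\mu/\int w\,d\mu$, where $w(u)=\|(u_i^{p-1})_i\|_{L_2^n}$ (cf. [NR]). By Cauchy–Schwarz, $1/w(u)\le\|u\|_{L_2^n}$. The product form of Lemma 1 shows that $n^{1/p}X/\|X\|_p$ has law $\mu$ and is independent of $\|X\|_p$. Therefore
   $$\int u_1^{2p}\,d\mu=\frac{n^2\,\mathbf Ex_1^{2p}}{\mathbf E\|X\|_p^{2p}}\le\frac{\mathbf Ex_1^{2p}}{(\mathbf Ex_1^p)^2}=1+p .$$
   It follows that $\int w^2d\mu=\int u_1^{2p-2}d\mu$ and $\int w^{-2}d\mu\le\int u_1^2\,d\mu$ are both at most $1+p$. By Cauchy–Schwarz and Jensen, every Borel set $E$ then satisfies
   $$(1+p)^{-1}\mu(E)^2\le\sigma(E)\le(1+p)\,\mu(E)^{1/2}.$$
   In the range of (2) we have $\log(1+p)\le2L$. Above the stated threshold we have $L\ge90^p/(2p)\ge45\log(1+p)$. The two claims follow.

The same argument covers the ball, in every dimension.

**Corollary 4.** *Let $\nu$ be the normalized Lebesgue measure on the $L_p^n$ ball. Then (1) and (2) hold with $\nu$ in place of $\mu$, for the same values of $t$ and for all $n$.*

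**Proof.** By symmetry and scaling, $\nu(\|u\|_{L_q^n}>t)$ is the volume of the middle set in (3), divided by $|B|$. This is at most $m$ for every $t$, and at least $|A(B)|/|B|$ in the range of (2). Both quantities were estimated above. ∎
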